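\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\allowdisplaybreaks

\title{Robust Bayes estimators of regression coefficients:\\
the theorems of Stein and Hartigan with unknown scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the $p$ coefficients of a linear model with $n$ residual
degrees of freedom. For Gaussian errors with known variance, the posterior mean
improves on least squares under every superharmonic prior (Stein), and under the
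uniform prior on every convex parameter set (Hartigan). We ask whether these two
theorems survive when the scale $\sigma$ is unknown. With the customary prior
$d\sigma/\sigma$, both are false in general. With the prior $\sigma^{-a-1}d\sigma$,
Stein's theorem holds for all superharmonic priors if $a\ge p-1-n/2$. Hartigan's
theorem holds for all convex sets if $a\ge 5p/4+2$, and for $p\ge2$ it fails if
$a\le p-2$. The estimators do not depend on the error law, and they dominate least
squares simultaneously for all spherically symmetric error densities with finite
variance.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let a vector of $n+p$ responses follow the linear model
\begin{equation}\label{model}
Y=A\beta+\sigma\epsilon,
\end{equation}
where $A$ is a known $(n+p)\times p$ matrix of rank $p$, $n\ge1$, and both
$\beta\in\RR^p$ and $\sigma>0$ are unknown. The error $\epsilon$ has a spherically
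symmetric density $f(\|\epsilon\|^2)$ with identity covariance matrix. With
$\hat\beta$ the least squares estimator, put
\[
\theta=(A'A)^{1/2}\beta,\qquad X=(A'A)^{1/2}\hat\beta,\qquad S=\|Y-A\hat\beta\|^2 .
\]
We estimate $\theta$ under the loss
\begin{equation}\label{loss}
\|\delta-\theta\|^2/\sigma^2 .
\end{equation}
The best equivariant estimator $X$ has constant risk $p$. The usual argument with
uniform priors on large balls shows that it is minimax. Because $\sigma$ can be
arbitrarily small, it stays minimax when $\theta$ is confined to a set with nonempty
interior.

For Gaussian errors and known $\sigma$, two general theorems provide Bayes
improvements on $X$. \citet{Stein81} proved that the posterior mean is minimax
whenever the prior density is superharmonic. No symmetry is required, which is what
makes possible the multiple shrinkage estimators of \citet{George86} and the singular
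value shrinkage priors of \citet{MK15}; see \citet{BSG26} for a recent development.
\citet{Hartigan04} proved that if $\theta$ lies in a closed convex set $C$ with
nonempty interior, then the posterior mean under the uniform prior on $C$ has risk at
most $p$ throughout $C$. This contains the results of \citet{Katz61} for a half-line
and of \citet{GMS87} for an interval; see the review by \citet{MarS04}.

Much less has been established for unknown $\sigma$. One can insert an estimate of
$\sigma^2$ into Stein's estimators, but this gives up their Bayes derivation. The
Bayes minimax results known to us concern special families of priors, such as the
mixtures of centered Gaussians in \citet{Straw73}, \citet{MS05} and \citet{WZ08}. The
closest to Stein's theorem is that of \citet{FS10}, who treat superharmonic priors that
are radial and have a nondecreasing Laplacian. For convex constraints, the uniform
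prior times $d\sigma/\sigma$ is the standard choice in inequality constrained
regression \citep{Geweke86}. Yet the dominance results that we know for uniform priors
on a fixed set with unknown scale are one-dimensional \citep{Kubo04,Kubo05}.

Our approach comes from the work of \citet{MS13} on estimating the error variance.
They take a prior that separates into a function of the coefficients and a power of
$\sigma$, so that the Bayes rule is the same for every $f$. They then prove dominance
for many $f$ at once, by conditioning on a latent scale and applying a covariance
inequality. We use the separable priors
\begin{equation}\label{prior}
\pi(\theta)\,\sigma^{-a-1}\,d\theta\,d\sigma
\end{equation}
and condition on the length of the error vector. The risk comparison then becomes an
inequality for one explicit kernel. We prove this inequality for \emph{every}
superharmonic $\pi$ when $a\ge p-1-n/2$, and for the indicator of \emph{every} convex
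set when $a\ge 5p/4+2$. We also show that in each theorem $a$ has to grow with $p$.

Section~\ref{sec:GB} gives the generalized Bayes estimator and the identities
satisfied by its kernel. Section~\ref{sec:minimax} contains the two dominance theorems
and the corresponding counterexamples. Section~\ref{sec:CR} describes what remains
open, and the remaining proofs are in the appendices.

\section{A generalized Bayes estimator with respect to a separable prior}\label{sec:GB}
Here we compute the estimator and collect some formulas for later use. Throughout,
$a>-n$ and
\[
k=n+a,\qquad m=(k+p)/2 .
\]
For data $(x,s)\in\RR^p\times(0,\infty)$ and a variable of integration $t\in\RR^p$,
write
\[
y=t-x,\qquad D=s+\|y\|^2 .
\]
We assume that $\pi\ge0$ and $0<\int\pi(t)(1+\|t\|^2)^{-m}dt<\infty$. The integral is
finite for bounded $\pi$. It is also finite for superharmonic $\pi\not\equiv\infty$,
since such a function is locally integrable and has nonincreasing spherical means.

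The first theorem is the analogue for $\theta$ of Theorem 2.1 of \citet{MS13}. It is
not new; see \citet{Maru03} and \citet{MS05}.

\begin{thm}\label{thm:GB}
For every $f$ with $E\|\epsilon\|^{a+2}<\infty$, the generalized Bayes estimator under
the prior \eqref{prior} and the loss \eqref{loss} is
\begin{equation}\label{delta}
\delta_{\pi,a}(x,s)=\frac{\int t\,D^{-m-1}\pi(t)\,dt}{\int D^{-m-1}\pi(t)\,dt}.
\end{equation}
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:GB}.
\end{proof}

The moment condition serves only for the Bayes interpretation. The risk results below
concern the estimator \eqref{delta} and need only a finite variance.

Let $\av{\cdot}$ denote the average over $t$ with density proportional to
$D^{-m-1}\pi(t)$, and put
\[
M=\int D^{-m}\pi(t)\,dt,\quad Z=\int D^{-m-1}\pi(t)\,dt,\quad
g=\av{y}=\delta_{\pi,a}-x,\quad G=\frac{\|g\|^2}{s}.
\]
These functions are real analytic on $\RR^p\times(0,\infty)$, and the integrals may be
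differentiated under the integral sign. For functions of $(x,s)$, the operators
$\nabla$, $\dv$ and $\Delta$ act on $x$, and a subscript $s$ is a partial derivative.
Direct differentiation in $t$ gives
\begin{equation}\label{lap}
\begin{split}
\Delta_t D^{-m}&=2mD^{-m-1}\{2(m+1)\|y\|^2/D-p\}\\
&=2mD^{-m-1}\{k+2-2(m+1)s/D\},\\
\Delta_t (yD^{-m})&=2m\,yD^{-m-1}\{k-2(m+1)s/D\},\\
\Delta_t D^{1-m}&=2(m-1)D^{-m-1}\{k\|y\|^2-ps\}.
\end{split}
\end{equation}
We also have
\begin{equation}\label{pde}
\nabla M=2mZg,\qquad M_s=-mZ,\qquad \Delta M=-2(k+2)M_s-4sM_{ss},
\end{equation}
where the last equation follows from the second line of \eqref{lap}.

\section{Minimaxity}\label{sec:minimax}
We now compare $\delta_{\pi,a}$ with $X$. Both classes of priors are closed under
translation, so we may take the true value to be $\theta=0$. Given
$R=\|X\|^2+S=\sigma^2\|\epsilon\|^2$, the density of $X$ is proportional to
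$(R-\|x\|^2)^{n/2-1}$ on $\|x\|^2<R$, whatever $f$ is. The conditional risk of
$\delta_{\pi,a}$ minus that of $X$ is therefore a positive multiple of
\begin{equation}\label{IR}
I(R)=\int_{\|x\|^2<R}s^{n/2-1}\{\|g\|^2+2x'g\}\,dx,\qquad s=R-\|x\|^2 .
\end{equation}
To prove that the risk is less than $p$, it is enough to show that $I(R)<0$ for almost
every $R$.

\begin{thm}\label{thm:stein}
Let $p\ge3$, let $\pi$ be a nonconstant, nonnegative superharmonic function on $\RR^p$,
and let
\[
a\ge p-1-n/2 .
\]
Then $\delta_{\pi,a}$ has risk less than $p$ for all $\theta$, all $\sigma$ and all
$f$. In particular it is minimax.
\end{thm}

\begin{proof}
By the Riesz decomposition \citep[Chapter 4]{AG01},
\[
\pi(t)=c+c_p\int\|t-z\|^{2-p}\mu(dz),
\]
where $c\ge0$, $\mu$ is a nonzero positive measure, and $c_p\|t\|^{2-p}$ is the
fundamental solution of $-\Delta$. Let $\varphi$ be $D^{-m}$, $D^{1-m}$ or a coordinate
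of $yD^{-m}$. As $\|t\|\to\infty$, we have $\varphi\to0$,
$\nabla_t\varphi=O(\|t\|^{1-p-k})$ and $\Delta_t\varphi=O(\|t\|^{-p-k})$. Hence
$\int\Delta_t\varphi\,dt=0$ and $c_p\int\|t-z\|^{2-p}\Delta_t\varphi\,dt=-\varphi(z)$.
Since $\int\pi|\Delta_t\varphi|\,dt<\infty$, Fubini's theorem gives
$\int\varphi\,d\mu=-\int\pi\Delta_t\varphi\,dt$.

Define the positive measure $\kappa(dt)=D^{-m}\mu(dt)/(2mZ)$. Then \eqref{lap} yields
\begin{align}
\int d\kappa&=p-2(m+1)\av{\|y\|^2/D}=2(m+1)s\av{1/D}-k-2,\label{k0}\\
\int y\,d\kappa&=2(m+1)s\av{y/D}-kg,\label{k1}\\
\int D\,d\kappa&=\frac{m-1}{m}\bigl\{ps-k\av{\|y\|^2}\bigr\}.\label{k2}
\end{align}
The left side of \eqref{k2} is nonnegative, so
\begin{equation}\label{gbound}
\|g\|^2\le\av{\|y\|^2}\le ps/k .
\end{equation}

We next bound $\av{\|y\|^2}$ from below. By Newton's theorem, the mean of $\pi$ over
the sphere of radius $\rho$ about $x$ is
\[
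\bar\pi(\rho)=c+c_p\int\max(\rho,\|z-x\|)^{2-p}\mu(dz).
\]
Thus $\rho^{p-2}\bar\pi(\rho)$ is nondecreasing. It is constant only if $c=0$ and $\mu$
is concentrated at $x$, and then $g=0$ by symmetry. Under $\av{\cdot}$, the density of
$\rho=\|y\|$ is proportional to
\[
\rho^{p-2}\bar\pi(\rho)\times\rho(s+\rho^2)^{-m-1}.
\]
Under the second factor alone, $\rho^2$ has mean $s/(m-1)$. The covariance inequality
for two nondecreasing functions gives $\av{\|y\|^2}\ge s/(m-1)$. Substituting in
\eqref{k2} and using $k+p=2m$, we get
\begin{equation}\label{key}
\int D\,d\kappa\le(p-2)s,\qquad\text{with strict inequality if }g\ne0 .
\end{equation}

Now consider the $(p+1)$-dimensional vector field $s^{n/2-1}(g,\|g\|^2)$. Its
divergence in $(x,s)$ is $s^{n/2-1}U$, where
\[
U=\dv g+2g'g_s+(n/2-1)G
\]
is the expression in the standard risk identity for models with a residual vector
\citep[see][]{FSW18}. Apply the divergence theorem on $\{\eta<s<R-\|x\|^2\}$. On the
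upper boundary the outward surface element is $(2x,1)\,dx$. By \eqref{gbound}, as
$\eta\to0$ the flux through the upper boundary tends to $I(R)$, and the flux through
the lower boundary is $O(\eta^{n/2})$. So it suffices to prove that $U<0$ everywhere.

Differentiating $g=\av{y}$ gives
\[
\dv g=-p+2(m+1)\av{(y-g)'y/D},\qquad g_s=-(m+1)\av{(y-g)/D}.
\]
Hence $\dv g+2g'g_s=-p+2(m+1)\av{\|y-g\|^2/D}$. Expanding the square and using
\eqref{k0} and \eqref{k1}, we find
\begin{align*}
U&=\int\Bigl(G-1-\frac{2g'y}{s}\Bigr)d\kappa-\Bigl(\frac n2+a-1\Bigr)G\\
&=-\int\Bigl(1+\frac{2g'y}{s}+\frac{\|g\|^2\|y\|^2}{s^2}\Bigr)d\kappa
-\Bigl(\frac n2+a-1-\frac1s\int D\,d\kappa\Bigr)G .
\end{align*}
The first integrand in the last line is at least $(1-\|g\|\|y\|/s)^2\ge0$. By
assumption $n/2+a-1\ge p-2$, so \eqref{key} gives $U<0$ if $g\neq0$. If $g=0$, then
$U=-\int d\kappa<0$.
\end{proof}

For convex constraints we need an elementary inequality.

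\begin{lemma}\label{lem:alg}
Let $0<b<1/2$, $r=8b/5$, $h>-1$ and $G>0$. Suppose that $V=r+(1+r)h-G\ge0$. Then
\[
(1-b)(G-2h)<\frac{G-h-GV/4}{(1+h)^2}-\frac{(1-2b)h}{1+h}.
\]
\end{lemma}
\begin{proof}
Given in Appendix~\ref{app:alg}.
\end{proof}

We write $\delta_{C,a}$ for $\delta_{\pi,a}$ when $\pi$ is the indicator function of $C$.

\begin{thm}\label{thm:hartigan}
Let $p\ge1$, let $C\ne\RR^p$ be a convex set with nonempty interior, and let
\[
a\ge 5p/4+2 .
\]
Then $\delta_{C,a}$ has risk less than $p$ for all $\theta\in C$, all $\sigma$ and all
$f$. In particular it is minimax for the constrained problem.
\end{thm}

\begin{proof}
Take $\theta=0\in C$. Put $b=(a-2)/(2k)$ and $r=8b/5$. Then
\[
0<b<1/2,\qquad n+2=k(1-2b),\qquad 2m=k+p\le k(1+r).
\]

As in \citet{Hartigan04}, we use the fact that the vector field $t$ points out of $C$.
For a unit vector $\omega$ let $\ell(\omega)=\sup\{\rho\ge0:\rho\omega\in C\}$, and
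define a positive measure $\mu$ by
\[
\int\varphi\,d\mu=\int_{\ell(\omega)<\infty}\ell(\omega)^p\,\varphi(\ell(\omega)\omega)\,d\omega .
\]
Let $T=\int D^{-m}d\mu\ge0$. Since $\|t\|^pD^{-m}\to0$ at infinity, polar coordinates
show that $T=\int_C\dv_t(tD^{-m})\,dt$. Using $t'y=D-s+x'y$, we obtain
\begin{equation}\label{T}
T=\int_C\{pD^{-m}-2m\,t'y\,D^{-m-1}\}\,dt=-kM-2sM_s-x'\nabla M .
\end{equation}
Put $h=-x'g/s$ and $W=kM+T>0$. By \eqref{pde} and \eqref{T},
\[
W=2mZs(1+h),
\]
so $h>-1$. Jensen's inequality gives $M/Z=\av{D}\ge s(1+G)$. With $V=r+(1+r)h-G$ it
follows that
\begin{equation}\label{V}
0\le\frac{2mT}{W}=2m-\frac{k\av{D}}{s(1+h)}\le\frac{kV}{1+h}.
\end{equation}
In particular $V\ge0$.

We shall bound the integrand of \eqref{IR} by a divergence, using the vector field
\[
F=\frac{\nabla M}{W}=\frac{g}{s(1+h)} .
\]
Let $\Dv F=\dv F-2x'F_s$, which is the divergence of $x\mapsto F(x,R-\|x\|^2)$. Then
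\[
\Dv F=\frac{\Delta M-2x'\nabla M_s}{W}-\frac{F'(\nabla W-2xW_s)}{W}.
\]
Differentiating \eqref{T} in $s$ and comparing with \eqref{pde} gives
\[
\Delta M-2x'\nabla M_s=2T_s=-2m\int D^{-m-1}d\mu .
\]
Since $(\nabla-2x\,\partial_s)D^{-m}=2m\,tD^{-m-1}$ and $W=kM+T$, we also have
\[
\nabla W-2xW_s=2mkZ(x+g)+2m\int tD^{-m-1}d\mu .
\]
Now $g'(x+g)=s(G-h)$ and $1+F't=(s+g'y)/\{s(1+h)\}$. Therefore
\[
-s\Dv F=\frac{k(G-h)}{(1+h)^2}+\frac{2m}{(1+h)W}\int(s+g'y)D^{-m-1}d\mu .
\]
Because $s+g'y+GD/4\ge(\sqrt s-\sqrt G\,\|y\|/2)^2\ge0$, the last integral is at least
$-GT/4$. By \eqref{V},
\[
-s\Dv F\ge k\,\frac{G-h-GV/4}{(1+h)^2}.
\]
We have $x'F=-h/(1+h)$, so Lemma~\ref{lem:alg} gives
\begin{equation}\label{point}
\begin{split}
-\Dv(s^{n/2+1}F)&=s^{n/2}\{-s\Dv F+(n+2)x'F\}\\
&\ge ks^{n/2}\Bigl\{\frac{G-h-GV/4}{(1+h)^2}-\frac{(1-2b)h}{1+h}\Bigr\}\\
&\ge k(1-b)\,s^{n/2-1}\{\|g\|^2+2x'g\}.
\end{split}
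\end{equation}
The last inequality is strict where $g\ne0$, and both of its sides vanish where $g=0$.

Set $s=R-\|x\|^2$ and integrate \eqref{point} over $\|x\|^2<R-\eta$. The left side
becomes the surface integral
\[
\frac{\eta^{n/2+1}}{\sqrt{R-\eta}}\int_{\|x\|^2=R-\eta}\frac{h}{1+h}.
\]
Since $h/(1+h)<1$, its upper limit as $\eta\to0$ is at most zero. On the right side
$\|g\|^2+2x'g\ge-R$, so the integral tends to $k(1-b)I(R)$ by monotone convergence.
Hence $I(R)\le0$, with strict inequality unless $g(x,R-\|x\|^2)=0$ for almost all $x$.

Finally, $x+g$ belongs to the closure of $C$, which is not all of $\RR^p$. So the
analytic function $g$ is not identically zero, and it is nonzero for almost all
$(x,s)$. Thus $I(R)<0$ for almost every $R$.
\end{proof}

The next two theorems show that neither result holds with an exponent that is fixed as
$p$ grows.

\begin{thm}\label{thm:cone}
Let $p\ge2$ and $-n<a\le p-2$. There is a closed convex cone $C$, bounded by $p$
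hyperplanes and with nonempty interior, such that $\delta_{C,a}$ has risk greater than
$p$ at the vertex, for every $\sigma$ and every $f$.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:cone}.
\end{proof}

\begin{thm}\label{thm:two}
Fix $n\ge1$ and $a>-n$, and let the errors be Gaussian. For every sufficiently large
$p$ there is a superharmonic prior of the form
\[
\pi(\theta)=\|\theta\|^{-2q}+c\,\|\theta-z\|^{2-p}
\]
for which $\delta_{\pi,a}$ is not minimax.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:two}.
\end{proof}

\begin{remark}
The Jeffreys prior for $(\theta,\sigma)$ is $\sigma^{-p-1}d\theta\,d\sigma$, which
corresponds to $a=p$. By Theorem~\ref{thm:stein}, any positive superharmonic function
of $\theta$ times the Jeffreys prior gives a minimax estimator, for all $n\ge1$ and
$p\ge3$. The customary choice $a=0$ is covered when $n\ge2p-2$.
Theorem~\ref{thm:two} shows that for $a=0$ some condition relating $n$ to $p$ is needed.
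\end{remark}

\begin{remark}
Let $L_1,\dots,L_J$ be affine subspaces of codimensions $d_j\ge3$, for instance
competing submodels of \eqref{model}. Theorem~\ref{thm:stein} applies to
\[
\pi(\theta)=\sum_{j=1}^J w_j\,\mathrm{dist}(\theta,L_j)^{2-d_j},\qquad w_j>0 .
\]
This gives generalized Bayes minimax versions, for unknown scale, of the multiple
shrinkage estimators of \citet{George86}. If $\theta$ is arranged as a $p_1\times p_2$
matrix $\Theta$ with $p_1\ge p_2+2$, the theorem also applies to
$\det(\Theta'\Theta)^{-(p_1-p_2-1)/2}$, which \citet{MK15} proved to be superharmonic.
In general neither prior is radial.
\end{remark}

\begin{remark}
Up to a rotation, the cone in Theorem~\ref{thm:cone} is the constraint
$\beta_1\ge0,\dots,\beta_p\ge0$ for a design with nearly collinear columns. So for every
$p\ge2$ and every $n$, the usual posterior mean for nonnegative coefficients, with
$a=0$, can have larger risk than unconstrained least squares. By Hartigan's theorem
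this cannot happen for Gaussian errors with known variance. Taking $a=5p/4+2$ removes
the defect for all designs and all convex constraints. It changes only the exponent of
the truncated multivariate $t$ density in \eqref{delta}.
\end{remark}

\section{Concluding Remarks}\label{sec:CR}
The theorems of Stein and Hartigan both extend to unknown scale, with no additional
restriction on the superharmonic prior or the convex set, once the prior on $\sigma$ is
suitably chosen. The resulting estimators are doubly robust in the sense of
\citet{MS13}. One formula is generalized Bayes for every spherical error density with
$a+2$ moments, and it is minimax for every one with finite variance.

We have not determined the best exponents. For convex sets and $p\ge2$, the threshold
lies between $p-2$ and $5p/4+2$ for every $n$. This leaves open the Jeffreys value
$a=p$. For superharmonic priors, the threshold tends to infinity with $p$ for fixed
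$n$, but we do not know whether it grows linearly. Particular priors may allow smaller
exponents, as some of those in \citet{MS05} do.

\appendix

\section{Proof of Theorem \ref{thm:GB}}\label{app:GB}
At the parameter value $\theta=t$ we have $\|Y-A\beta\|^2=D$. The substitution
$w=D/\sigma^2$ gives
\[
\int_0^\infty\sigma^{-2}\,\sigma^{-n-p}f(D/\sigma^2)\,\sigma^{-a-1}d\sigma
=\frac{D^{-m-1}}{2}\int_0^\infty w^mf(w)\,dw .
\]
The last integral is a constant multiple of $E\|\epsilon\|^{a+2}$. The posterior
expected loss is therefore proportional to $\int\|\delta-t\|^2D^{-m-1}\pi(t)\,dt$, which
is finite and is minimized by \eqref{delta}. \qed

\section{Proof of Lemma \ref{lem:alg}}\label{app:alg}
Put $\alpha=(1-b)(2+h)$, $\gamma=1/4+2b/5$, and
\[
H=r+(1+r)h=4(\gamma h+2b/5),\qquad \Lambda=(1-b)(1+h)^2-1=\alpha h-b .
\]
Then $0<G\le H$. After multiplication by $(1+h)^2$, the claim becomes $J<K$, where
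\[
J=G\{\Lambda+(H-G)/4\},\qquad K=h^2\{1+2(1-b)(1+h)\}.
\]

\emph{Case 1: $h\le0$.} Here $\Lambda+H/4=(\alpha+\gamma)h-3b/5<0$, so $J<0\le K$.

\emph{Case 2: $h>0$ and $\Lambda<H/4$.} The second condition says that
$(\alpha-\gamma)h<7b/5$. This forces $(1-b)h\le b$. Otherwise we would have
$\alpha>2-b$, hence $\alpha-\gamma>7(1-b)/5$, hence $(\alpha-\gamma)h>7b/5$. Therefore
$\alpha+b\le2$. Also
\[
\Lambda+H/4<(\alpha+\gamma)h-\tfrac37(\alpha-\gamma)h=ch,\qquad
c=\frac{4\alpha+4b+5/2}{7}\le\frac32 .
\]
If $\alpha\ge5/4$, then $c^2\le9/4\le1+\alpha$. If $\alpha<5/4$, then $c<19/14$ and
$c^2<2<1+\alpha$. Maximizing $J$ over $G\ge0$, we conclude that
\[
J\le(\Lambda+H/4)_+^2<(1+\alpha)h^2\le K .
\]

\emph{Case 3: $h>0$ and $\Lambda\ge H/4$.} Now $J$ increases with $G$ on $[0,H]$, so
$J\le H\Lambda$. We have
\[
K-H\Lambda=(1-b)(1-r)h^3+\{1-3r(1-b)\}h^2+(b-2r+3rb)h+rb .
\]
With $w=h/b>0$ and $\tau=2b\in(0,1)$, this reads
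\begin{align*}
\frac{60(K-H\Lambda)}{b^2}
&=(30\tau-39\tau^2+12\tau^3)w^3+(60-144\tau+72\tau^2)w^2+(144\tau-132)w+96\\
&=\sum_{j=0}^3\binom3j\tau^j(1-\tau)^{3-j}P_j(w),
\end{align*}
where
\begin{align*}
P_0&=60w^2-132w+96, & P_1&=10w(w-1)^2+(32w^2-94w+96),\\
P_2&=(w-2)^2(7w+16)+32, & P_3&=3w(w-2)^2+96 .
\end{align*}
The two quadratics have negative discriminants, so every $P_j(w)$ is positive. \qed

\section{Proof of Theorem \ref{thm:cone}}\label{app:cone}
Let $B$ be a closed nondegenerate simplex in $\RR^{p-1}$, and for $\eta>0$ let
\[
C_\eta=\{(t,\eta t\omega):t\ge0,\ \omega\in B\}.
\]
Take $\theta=0$ and put $\xi=X_1/\sqrt R$. This variable is independent of $R$, has
density proportional to $(1-\xi^2)^{(n+p-3)/2}$, and satisfies $E\xi^2=1/(n+p)$.

In the coordinates $(t,\omega)$ the Jacobian is $(\eta t)^{p-1}$. By dominated
convergence, $\delta_{C_\eta,a}$ tends to $(\sqrt R\,d(\xi),0,\dots,0)'$ as $\eta\to0$,
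where
\[
d(\xi)=\frac{\int_0^\infty t^pD^{-m-1}dt}{\int_0^\infty t^{p-1}D^{-m-1}dt},
\qquad D=1-2t\xi+t^2 .
\]
For a cone, the conditional mean squared error at the vertex is proportional to $R$,
and $ER=(n+p)\sigma^2$. So the risk there depends on neither $\sigma$ nor $f$. By
Fatou's lemma it suffices to prove that $Ed^2>p/(n+p)$.

In this appendix $\av{\cdot}$ refers to the density proportional to $t^{p-1}D^{-m-1}$
on $(0,\infty)$, and $c_j=2(m+1)\av{t^j/D}$. The $t$-derivatives of $t^pD^{-m}$,
$t^pD^{-m-1}$ and $t^{p+1}D^{-m-1}$ integrate to zero. This gives, respectively,
\[
k\av{t^2}=p+(k-p)\xi d,\qquad c_2-\xi c_1=p,\qquad c_3-\xi c_2=(p+1)d .
\]
Since $d^2\le\av{t^2}$, the first identity shows that $d$ is bounded. The third,
together with $c_1-2\xi c_2+c_3=2(m+1)d$, gives $c_1-\xi c_2=(k+1)d$. Combining this
with the second, we get
\[
(1-\xi^2)c_2=p+(k+1)\xi d,\qquad(1-\xi^2)c_1=(k+1)d+p\xi .
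\]
The derivative of $d$ is $\dot d=c_2-c_1d$, so
\[
(1-\xi^2)\dot d=p+(k+1-p)\xi d-(k+1)d^2 .
\]
Integration by parts gives $E[(1-\xi^2)\dot d]=(n+p-1)E[\xi d]$. Therefore
\begin{equation}\label{ray}
(k+1)Ed^2=p-(2p-2-a)E[\xi d].
\end{equation}

The difference $d(\xi)-\xi$ is the mean of the density in $y$ proportional to
\[
(y+\xi)_+^{p-1}(1-\xi^2+y^2)^{-m-1}.
\]
For $\xi>0$, the ratio of the density for $-\xi$ to that for $\xi$ is proportional to
$\{(y-\xi)_+/(y+\xi)\}^{p-1}$, which is nondecreasing and nonconstant on $y>-\xi$. The
covariance inequality gives $d(-\xi)+\xi>d(\xi)-\xi$. Since $\xi$ is symmetric, it
follows that $E[\xi d]<E\xi^2=1/(n+p)$. As $2p-2-a>0$, \eqref{ray} now yields
\[
(k+1)\Bigl(Ed^2-\frac{p}{n+p}\Bigr)>\frac{(p-1)(p-2-a)}{n+p}\ge0 .
\]
\qed

\section{Proof of Theorem \ref{thm:two}}\label{app:two}
We arrange that the posterior selects a distant target precisely when $S$ is so large
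that shrinking toward that target is harmful.

The normalized kernel $D^{-m-1}$ is the density of $x+\sqrt v\,\zeta$, where
$\zeta\sim N_p(0,I)$ and $v=s/\chi^2_{k+2}$ are independent. Note that $E_vv=s/k$. With
$m_v(x)=E_\zeta\pi(x+\sqrt v\zeta)$ and $u=E_vm_v(x)$, we have
$g=E_v[v\nabla m_v(x)]/u$.

First let $\pi(t)=\|t\|^{-2q}$ with $0<2q\le p-2$. Write
$\pi(t)=\Gamma(q)^{-1}\int_0^\infty\lambda^{q-1}e^{-\lambda\|t\|^2}d\lambda$ and
substitute $w=\lambda/(1+2\lambda v)$. This gives
\[
m_v(x)=\frac1{\Gamma(q)}\int_0^{1/(2v)}w^{q-1}(1-2vw)^{p/2-q-1}e^{-w\|x\|^2}dw .
\]
Let $\Gamma_j$ be a gamma variable with shape $j$ and unit scale, and put
\[
K_j(v)=E\bigl[(1-2v\Gamma_j/\|x\|^2)^{p/2-q-1};\ 2v\Gamma_j<\|x\|^2\bigr].
\]
Then
\begin{equation}\label{power}
u=\|x\|^{-2q}E_vK_q,\qquad g=-2q\,\phi\,\frac{x}{\|x\|^2},\qquad
\phi=\frac{E_v[vK_{q+1}]}{E_vK_q}\in[0,s/k].
\end{equation}
The upper bound on $\phi$ follows from the covariance inequality, because
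$K_{q+1}\le K_q$ and $K_q$ is nonincreasing in $v$.

Now fix $\ell>0$, and set $q=\ell^3$, $\Psi(s)=E_v(1+v)^{-q}$ and
$z=(p/\ell,0,\dots,0)'$. For $p\ge2q+2$ consider the superharmonic prior
\[
\pi=\pi_0+\pi_1,\qquad \pi_0(t)=\frac{p^q}{\|t\|^{2q}},\qquad
\pi_1(t)=e^{\ell^2/2}\,\Psi(2k)\,\frac{\|z\|^{p-2}}{\|t-z\|^{p-2}} .
\]
It is a constant multiple of a prior of the stated form. If $u_i$ and $g_i$ correspond
to $\pi_i$, then $g=(u_0g_0+u_1g_1)/(u_0+u_1)$.

Take $\theta=0$ and $\sigma=1$, and let $p\to\infty$. We use a single $S\sim\chi^2_n$
and a single standard normal sequence $X_1,X_2,\dots$, so that $\|X\|^2/p\to1$ almost
surely. For $\pi_0$ we have $K_j\to(1+v)^{-j}$, and \eqref{power} gives
\[
u_0\to\Psi(S),\qquad\|g_0\|\to0,\qquad X'g_0\to-2N(S),\qquad
N(s)=-s\,\frac{d}{ds}\log\Psi(s).
\]
For $\pi_1$ we apply \eqref{power} with $q$ replaced by $p/2-1$ and $x$ by $x-z$. Here
\[
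\|X-z\|^2=\|z\|^2\bigl(1-2\ell X_1/p+\ell^2\|X\|^2/p^2\bigr)
\]
is of order $p^2$, so both functions $K_j$ tend to one. With $\hat v=S/k$ we obtain
\[
u_1\to\Psi(2k)e^{\ell X_1},\qquad\|g_1\|\to\ell\hat v,\qquad
X'g_1\to\hat v(\ell X_1-\ell^2).
\]
Thus the loss difference $\|g\|^2+2X'g$ converges almost surely to
\[
L_\ell=\rho^2\ell^2\hat v^2+2\rho\hat v(\ell X_1-\ell^2)-4(1-\rho)N(S),\qquad
\frac{\rho}{1-\rho}=\frac{\Psi(2k)e^{\ell X_1}}{\Psi(S)} .
\]

On the event $\|X\|^2\le2p$, and for large $p$, we have $\|X-z\|\ge\|z\|/2$. There
\eqref{power} bounds the loss difference below by the integrable variable
$-\hat v(4q+8\ell|X_1|+16\ell^2)$. Off this event the loss difference is at least
$-\|X\|^2$, and $E[\|X\|^2;\|X\|^2>2p]\to0$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{p\to\infty}\bigl\{E\|\delta_{\pi,a}\|^2-p\bigr\}\ge EL_\ell .
\end{equation}

It remains to let $\ell\to\infty$. Laplace's method, with the substitution
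$\chi^2_{k+2}=\sqrt q\,w$, gives
\[
-\ell^{-3/2}\log\Psi(s)\to\min_{w>0}(s/w+w/2)=\sqrt{2s}.
\]
Hence $\rho\to\mathbf 1\{S>2k\}$ almost surely. The function $\Psi$ is a mixture of
decreasing log-convex functions, so $-\log\Psi$ is increasing and concave, and it
vanishes at $0$. Consequently
\[
0\le N(s)\le-\log\Psi(s)\le-(1+s)\log\Psi(1)=(1+s)\,O(\ell^{3/2}).
\]
By dominated convergence,
\[
\ell^{-2}EL_\ell\to E[\hat v(\hat v-2);\ \hat v>2]>0 .
\]
Fix $\ell$ so large that $EL_\ell>0$. By \eqref{fatou}, the risk at $\theta=0$ and
$\sigma=1$ exceeds $p$ for all large $p$. \qed

\begin{thebibliography}{99}\small

\bibitem[Armitage and Gardiner(2001)]{AG01}
Armitage, D. H. and Gardiner, S. J. (2001). \emph{Classical Potential Theory}. Springer.

\bibitem[Bhagwat et al.(2026)]{BSG26}
Bhagwat, P., Strawderman, W. E. and George, E. I. (2026). Proper Bayes minimax multiple
shrinkage estimation. arXiv:2607.23717.

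\bibitem[Fourdrinier and Strawderman(2010)]{FS10}
Fourdrinier, D. and Strawderman, W. E. (2010). Robust generalized Bayes minimax
estimators of location vectors for spherically symmetric distributions with unknown
scale. \emph{IMS Collections} \textbf{6}, 249--262.

\bibitem[Fourdrinier et al.(2018)]{FSW18}
Fourdrinier, D., Strawderman, W. E. and Wells, M. T. (2018). \emph{Shrinkage
Estimation}. Springer.

\bibitem[Gatsonis et al.(1987)]{GMS87}
Gatsonis, C., MacGibbon, B. and Strawderman, W. E. (1987). On the estimation of a
restricted normal mean. \emph{Statist. Probab. Lett.} \textbf{6}, 21--30.

\bibitem[George(1986)]{George86}
George, E. I. (1986). Minimax multiple shrinkage estimation. \emph{Ann. Statist.}
\textbf{14}, 188--205.

\bibitem[Geweke(1986)]{Geweke86}
Geweke, J. (1986). Exact inference in the inequality constrained normal linear
regression model. \emph{J. Appl. Econometrics} \textbf{1}, 127--141.

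\bibitem[Hartigan(2004)]{Hartigan04}
Hartigan, J. A. (2004). Uniform priors on convex sets improve risk. \emph{Statist.
Probab. Lett.} \textbf{67}, 285--288.

\bibitem[Katz(1961)]{Katz61}
Katz, M. W. (1961). Admissible and minimax estimates of parameters in truncated spaces.
\emph{Ann. Math. Statist.} \textbf{32}, 136--142.

\bibitem[Kubokawa(2004)]{Kubo04}
Kubokawa, T. (2004). Minimaxity in estimation of restricted parameters. \emph{J. Japan
Statist. Soc.} \textbf{34}, 229--253.

\bibitem[Kubokawa(2005)]{Kubo05}
Kubokawa, T. (2005). Estimation of bounded location and scale parameters. \emph{J. Japan
Statist. Soc.} \textbf{35}, 221--249.

\bibitem[Marchand and Strawderman(2004)]{MarS04}
Marchand, \'E. and Strawderman, W. E. (2004). Estimation in restricted parameter spaces:
a review. \emph{IMS Lecture Notes Monogr. Ser.} \textbf{45}, 21--44.

\bibitem[Maruyama(2003)]{Maru03}
Maruyama, Y. (2003). A robust generalized Bayes estimator improving on the James--Stein
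estimator for spherically symmetric distributions. \emph{Statist. Decisions}
\textbf{21}, 69--77.

\bibitem[Maruyama and Strawderman(2005)]{MS05}
Maruyama, Y. and Strawderman, W. E. (2005). A new class of generalized Bayes minimax
ridge regression estimators. \emph{Ann. Statist.} \textbf{33}, 1753--1770.

\bibitem[Maruyama and Strawderman(2013)]{MS13}
Maruyama, Y. and Strawderman, W. E. (2013). Improved robust Bayes estimators of the error
variance in linear models. \emph{J. Statist. Plann. Inference} \textbf{143}, 1091--1097.
arXiv:1004.0234.

\bibitem[Matsuda and Komaki(2015)]{MK15}
Matsuda, T. and Komaki, F. (2015). Singular value shrinkage priors for Bayesian
prediction. \emph{Biometrika} \textbf{102}, 843--854.

\bibitem[Stein(1981)]{Stein81}
Stein, C. (1981). Estimation of the mean of a multivariate normal distribution.
\emph{Ann. Statist.} \textbf{9}, 1135--1151.

\bibitem[Strawderman(1973)]{Straw73}
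Strawderman, W. E. (1973). Proper Bayes minimax estimators of the multivariate normal
mean vector for the case of common unknown variances. \emph{Ann. Statist.} \textbf{1},
1189--1194.

\bibitem[Wells and Zhou(2008)]{WZ08}
Wells, M. T. and Zhou, G. (2008). Generalized Bayes minimax estimators of the mean of
multivariate normal distribution with unknown variance. \emph{J. Multivariate Anal.}
\textbf{99}, 2208--2220.

\end{thebibliography}
\end{document}
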